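\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact simultaneous resonances in all partial waves and their classification for dipolar quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jie and Qi found that two dipoles attracting as $-1/r^3$ in a plane become resonant in all partial waves at once, provided that the core of the interaction has zero range. In this paper we remove that assumption and determine where the effect survives. We give finite-range potentials, with attractive or repulsive $1/r^3$ tails, for which the resonance is exactly simultaneous. We then prove the converse in every dimension $d\ge2$. If an analytic central potential brings a fixed fraction of its partial waves to resonance together at arbitrarily large couplings, it belongs to one explicit family. It follows that $1/r^3$ is the fastest decay for which an analytic potential with a repulsive core can keep all waves resonating together. The quantum defect of Jie and Qi is recovered as a limit, and their $m=2,3$ binding energies are extended to every $m\ge2$ and to a finite core.
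\end{abstract}
\maketitle

\section{Introduction}
Ultracold polar molecules can be protected from chemical loss by confining them to a plane \cite{Miranda}. External fields then give them an isotropic $1/r^3$ interaction of either sign \cite{Levinsen}. Extending a method of Gao \cite{Gao99}, Jie and Qi \cite{JQ} solved this two dimensional (2D) problem and built its quantum defect theory (QDT). Later work has treated van der Waals tails \cite{Jie22}, anisotropic tails \cite{Du} and an added $1/r^2$ term \cite{Ohishi}. The most striking finding of Ref.~\cite{JQ} is that, for attraction, all partial waves pass through resonance together. It was read from expansions for angular momenta $m\le3$, and it assumes that the quantum defect $K^c$ does not depend on $m$. The same zero-range assumption underlies Gao's rule that every fourth wave resonates together for a van der Waals tail \cite{Gao00}. Without that assumption there are solvable examples, such as the focusing potentials of Demkov and Ostrovsky \cite{DO} and the 10--6 Lennard-Jones potential \cite{Lekner}. The converse results known to us are those of Engman \cite{Engman} and Zelditch \cite{Zelditch} for smooth spheres of revolution. They correspond to everywhere attractive potentials with a $1/r^4$ tail, and they make an assumption on the whole spectrum. They cover neither a dipolar tail nor a repulsive core.

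In this paper we find all analytic central potentials for which the simultaneous resonance occurs at arbitrarily large couplings. The hypothesis we need is weak: only a fixed fraction of the waves must resonate, only along a sequence of couplings, and only up to a vanishing tolerance. No assumption is made on the tail exponent, the sign of the potential or the number of wells. The answer is the family in Eq.~(\ref{family}). In the variable $\ln r$ it consists of the Scarf II, Morse and P\"oschl--Teller potentials, whose solvability is classical \cite{CKS} and was used to construct zero-energy states in Ref.~\cite{BQ}. What is new here is that there are no others, together with the consequences for dipoles. The proof uses the idea of Gurarie and Colin de Verdi\`ere that two semiclassical actions determine a well \cite{Gurarie,CdV2}. We obtain both actions from the resonances by a counting argument.

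Section II gives the exact solutions and the resonance condition. Section III states and proves the converse. Section IV applies both results to quasi-2D dipolar scattering and connects them with the QDT. We conclude in Sec.~V.

\section{Solutions of the Schr\"odinger equation}
Consider a central potential $\lambda V(r)$ on $r>r_c\ge0$ in $d\ge2$ dimensions. Here $\lambda>0$, and we set $\hbar^2/2M=1$ for the reduced mass $M$. For angular momentum $\ell$, put $m=\ell+(d-2)/2$ and write the radial function as $r^{1-d/2}u(t)$ with $t=\ln r$. At energy $\varepsilon$,
\begin{equation}
\left[-\frac{d^2}{dt^2}-\lambda w(t)+m^2\right]u=\varepsilon r^2u,\qquad w=-r^2V.\label{radial}
\end{equation}
We call $V$ \emph{admissible} if it is smooth, $r^2V\to0$ as $r\to\infty$, and one of the following holds at the inner end. Either $r_c=0$ and $\liminf r^2V\ge0$, or $r_c>0$ and $V\to+\infty$. The regular solution is the one that is smallest at the inner end.

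The wave $m$ is \emph{resonant} if its regular solution at $\varepsilon=0$ stays bounded as $r\to\infty$. For $m>0$ this means that $-m^2$ is an eigenvalue of $H_\lambda=-d^2/dt^2-\lambda w$, taken with the Friedrichs boundary condition. A resonance is \emph{complete} if every wave that has a bound state at that coupling is resonant.

The potentials to be solved are
\begin{equation}
V(r)=\frac{\alpha^2z}{r^2}\,\frac{Cz-D(z^2-\sigma)}{(z^2+\sigma)^2},\qquad z=r^\alpha,\label{family}
\end{equation}
with $\alpha>0$ and one of three parameter ranges:
\begin{itemize}
\item[(a)] $\sigma>0$, $r_c=0$, and $D\ne0$ or $C<0$;
\item[(b)] $\sigma=0$, $r_c=0$, $C>0$ and $D>0$;
\item[(c)] $\sigma=-z_c^2<0$, $r_c^\alpha=z_c$, $D>0$ and $C>2Dz_c$.
\end{itemize}
All of them are admissible. The Demkov--Ostrovsky potentials are those with $D=0$. Each range is preserved by $(C,D)\to(\lambda C,\lambda D)$, so we absorb $\lambda$ into $C$ and $D$. Let $\nu$ be the smallest positive root of
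\begin{equation}
C=\frac{D^2}{4\nu^2}-\sigma(4\nu^2-1).\label{nu}
\end{equation}
This is a quadratic equation for $\nu^2$. Its explicit solution shows that $\nu$ is continuous in $\lambda$ and that $\nu^2/\lambda$ has a positive limit as $\lambda\to\infty$. We will show that \emph{the wave $m$ is resonant if and only if}
\begin{equation}
n\equiv\nu-\frac12-\frac m\alpha\in\{0,1,2,\dots\}.\label{cond}
\end{equation}

Introduce
\begin{gather}
y=\frac{z^2-\sigma}{2z},\qquad p=y^2+\sigma,\qquad \theta=-\int_y^\infty\frac{dy'}{p(y')},\nonumber\\
b=\frac{D}{4\nu},\qquad \mu=\frac m\alpha .
\end{gather}
The variable $y$ runs over $(y_c,\infty)$, where $y_c=-\infty$, $0$ and $z_c$ in cases (a), (b) and (c). We have $dy/dt=\alpha\sqrt p$ and
\begin{equation}
w=\alpha^2\,\frac{2Dy-C}{4p}.\label{wy}
\end{equation}
For $0\le\mu\le\nu$, the regular solution at zero energy is
\begin{align}
u&=p^{(2\nu+1)/4}e^{-b\theta}F,\qquad F=\partial^{\,n}G,\label{sol}\\
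G&=p^{-\mu-1/2}e^{2b\theta}.
\end{align}
This is a Rodrigues formula of fractional order \cite{NU}, with
\begin{equation}
\partial^{\,n}G(y)=\frac1{\Gamma(-n)}\int_{y_c}^y(y-y')^{-n-1}G(y')\,dy'.\label{RL}
\end{equation}
For $n\ge0$ the integral is defined by analytic continuation in the exponent. At $n=0,1,2,\dots$ it is the ordinary derivative.

To verify Eq.~(\ref{sol}), insert it in Eq.~(\ref{radial}) with $\varepsilon=0$ and use Eq.~(\ref{nu}). This gives
\begin{equation}
pF''+[(2\nu+2)y-2b]F'+[(\nu+\tfrac12)^2-\mu^2]F=0.\label{Feq}
\end{equation}
On the other hand, $pG'=[2b-(2\mu+1)y]G$. Apply $\partial^{\,n+1}$ to this identity. The Leibniz rule terminates because the coefficients are polynomials, and we get
\begin{multline}
pF''+[(2n+2\mu+3)y-2b]F'\\+(n+1)(n+2\mu+1)F=0,
\end{multline}
which is Eq.~(\ref{Feq}).

No end point terms arise, because $n\ge-1/2$ and $G$ vanishes at $y_c$. It does so as $|y|^{-2\mu-1}$ in case (a) and faster than any power in case (b). In case (c) it vanishes as $(y-y_c)^{g+n-1/2}$, where $g=1/2+b/z_c-\nu$. Here $g>1$, since the smaller root of Eq.~(\ref{nu}) has $b/z_c>\nu$ and $g(g-1)=(C-2Dz_c)/4z_c^2>0$. At the inner end, $u$ therefore behaves as $r^m$ in case (a), as a power times $e^{-b/y}$ in case (b), and as $(r-r_c)^g$ in case (c). It is the regular solution in each case.

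At large $y$ we have $G\simeq y^{-2\mu-1}$. If $n$ is a nonnegative integer, then $F\propto y^{-2\mu-1-n}$ and $u\propto y^{-\mu}$, which is bounded. For any other $n$ and $\mu>0$, Eq.~(\ref{RL}) gives
\begin{equation}
u\simeq\frac{y^{\mu}}{\Gamma(-n)}\int_{y_c}^\infty G\,dy .
\end{equation}
For $\mu=0$ it gives a positive multiple of $\ln y/\Gamma(-n)$. Both are unbounded. Finally, $u$ has no node when $-1/2\le n<0$, because the integrand of Eq.~(\ref{RL}) is positive. By Sturm comparison, no wave with $\mu>\nu-1/2$ is bound or resonant. This proves Eq.~(\ref{cond}).

Three situations follow. If $1/\alpha$ is an integer, every resonance is complete. If $\alpha=\alpha_1/\alpha_2$ in lowest terms, every $\alpha_1$th wave resonates together, and the number of such waves grows as $\sqrt\lambda$. If $\alpha$ is irrational, no two waves are ever resonant together.

\section{General theory of simultaneous resonances}
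We now let $V$ be any admissible potential that is negative somewhere. The bottom of the spectrum of $H_\lambda$ is $-\lambda[\max w+o(1)]$, so about $\sqrt{\lambda\max w}$ partial waves have bound states. Let $\mathcal N(\lambda,\eta)$ be the number of values of $\ell$ that are resonant at some coupling in $[\lambda-\eta,\lambda+\eta]$. Our main result is the following.

\medskip
\textbf{(A)} \emph{Let $V$ be admissible and real analytic. There exist $c>0$, $\lambda_j\to\infty$ and $\eta_j\to0$ with
\begin{equation}
\mathcal N(\lambda_j,\eta_j)\ge c\sqrt{\lambda_j}\label{hyp}
\end{equation}
if and only if $V$ is a potential (\ref{family}) of type (a), (b) or (c) with rational $\alpha$. Complete resonances occur at arbitrarily large couplings if and only if, in addition, $1/\alpha$ is an integer.}
\medskip

Identical particles, which use half of the waves, are covered by Eq.~(\ref{hyp}). Analyticity can be dropped for a single well.

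\medskip
\textbf{(B)} \emph{Let $V$ be admissible and negative at large $r$. Suppose that $r^2V$ has only one critical point in the region $V<0$, and that it is nondegenerate. Suppose also that there are arbitrarily large couplings at which all waves with bound states are resonant, or all such even waves, or all such odd waves. Then, in the region $V<0$, $V$ coincides with a potential (\ref{family}) with rational $\alpha$.}
\medskip

Section II proves the ``if'' parts of (A). It also shows that the last sentence of (A) follows from the first, since two adjacent waves satisfy Eq.~(\ref{cond}) together only if $1/\alpha$ is an integer. It remains to derive Eq.~(\ref{family}).

\subsection{Quantization rule}
We first recall the Bohr--Sommerfeld rule with its second term \cite{CdV1,CdV2}. Put $h=\lambda^{-1/2}$. Let $[s_1,s_2]\subset(0,\infty)$ be an interval on which $s^2$ is never a critical value of $w$. The compact set $\{w\ge s^2\}$ then consists of finitely many intervals $\Omega(s)$, the wells. For each well define
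\begin{align}
I(s)&=\frac1\pi\int_{\Omega(s)}\sqrt{w-s^2}\,dt,\\
J(s)&=-\frac1{24\pi}\,\frac{d^2}{d(s^2)^2}\int_{\Omega(s)}\frac{(dw/dt)^2}{\sqrt{w-s^2}}\,dt .\label{J}
\end{align}
If $-s^2$ is an eigenvalue of $h^2H_\lambda$ and $s\in[s_1,s_2]$, then for at least one well
\begin{equation}
I(s)/h+hJ(s)\in\mathbb Z+\tfrac12+O(h^3),\label{BS}
\end{equation}
uniformly in $s$. Different wells decouple up to exponentially small errors \cite{HS}. Equation (\ref{J}) is the term $S_2/2\pi$ of Ref.~\cite{CdV2}, after one integration by parts. If $w$ is analytic, so are $I$ and $J$, since they can be written as contour integrals around two simple turning points.

\subsection{The two actions}
Assume Eq.~(\ref{hyp}) and write $h=\lambda_j^{-1/2}$. We pass to subsequences of $j$ when needed. The wave $m$ corresponds to $s=hm$, and these points form a grid of spacing $h$.

Discard the waves with $s<c/4$. Since $w$ is analytic and $\{w\ge c^2/16\}$ is compact, only finitely many critical values remain. Discard also the waves for which $s$ is near the square root of one of them, using neighborhoods of total length $c/4$. At least $c/3h$ of the counted waves survive, and they lie in finitely many intervals with finitely many wells. Hence there are one interval $[s_1,s_2]$, one well, and a set $\mathcal M_j$ of at least $c'/h$ waves, with $c'>0$, such that
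\begin{equation}
I(hm)/h+hJ(hm)\in\mathbb Z+\tfrac12+o(h),\quad m\in\mathcal M_j .\label{many}
\end{equation}
The tolerance is included in the error, because changing $\lambda$ by $\eta_j$ at fixed $m$ changes the left side by $O(\eta_jh)$.

The mean gap between consecutive elements of $\mathcal M_j$ is bounded. So some fixed integer $\Delta\ge1$ occurs as a gap at least $c''/h$ times, with $c''>0$. Subtracting Eq.~(\ref{many}) at $m$ from the same equation at $m+\Delta$ gives
\begin{equation}
\Delta\,I'(hm)\in\mathbb Z+O(h)\label{slope}
\end{equation}
at that many grid points. If the analytic function $I'$ were not constant, $\Delta I'$ would be an integer at only finitely many points of $[s_1,s_2]$. Equation (\ref{slope}) could then hold only in shrinking neighborhoods of those points, which contain $o(1/h)$ grid points. Therefore
\begin{equation}
I'(s)=-q,\qquad q>0,\qquad q\Delta\in\mathbb Z.\label{q}
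\end{equation}

Now subtract Eq.~(\ref{many}) for any two waves $m,m'\in\mathcal M_j$. The first terms differ by $q(m'-m)$, a multiple of $1/\Delta$. Thus $h[J(hm)-J(hm')]$ is within $o(h)$ of a multiple of $1/\Delta$. It is also $O(h)$, so that multiple is zero. Along a subsequence, $J(hm)$ therefore converges to a single value uniformly on $\mathcal M_j$. The same count of grid points gives
\begin{equation}
J(s)=\text{const}.\label{Jconst}
\end{equation}

\subsection{Shape of the well}
We first follow the well to its end. Let $s_*^2$ be the smallest critical value of $w$ on $\Omega(s_1)$, attained at $t_*$. For $s_1\le s<s_*$ the well remains a single interval, because a splitting would require a local minimum below $s_*^2$. By analytic continuation, Eqs.~(\ref{q}) and (\ref{Jconst}) hold on this whole range. In particular
\begin{equation}
T(s)\equiv\int_{\Omega(s)}\frac{dt}{\sqrt{w-s^2}}=-\frac{\pi I'(s)}{s}=\frac{\pi q}{s}\label{T}
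\end{equation}
stays bounded as $s\to s_*$.

Suppose $w\ge s_*^2$ on one side of $t_*$. There $0<w-s^2\le s_*^2-s^2+O((t-t_*)^2)$, so $T$ would diverge. Hence $t_*$ is a strict local maximum. The intersection of the nested intervals $\Omega(s)$ is an interval in which $t_*$ is isolated, so it is the single point $t_*$. Thus $w$ has no other critical point in the well. If the maximum were degenerate, $T$ would grow at least as $(s_*^2-s^2)^{-1/4}$, so it is nondegenerate. We multiply $V$ by a positive constant to make $s_*=1$. This preserves Eqs.~(\ref{q}) and (\ref{Jconst}).

Define a smooth increasing coordinate $x$ on the well by $w=1-x^2$, and write
\begin{equation}
dt=\frac{A(x)\,dx}{1-x^2},\qquad A>0 .
\end{equation}
The turning points are $x=\pm x_0$, with $x_0^2=1-s^2$. We use the Abel transform
\begin{equation}
\mathcal A[f]=\int_{-x_0}^{x_0}\frac{f(x)\,dx}{\sqrt{x_0^2-x^2}} .
\end{equation}
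It annihilates odd functions and is injective on continuous even functions. It maps $x^{2k}$ to a nonzero multiple of $x_0^{2k}$, and it maps $1/(1-x^2)$ to $\pi/s$.

Equation (\ref{T}) now reads $\mathcal A[(A-q)/(1-x^2)]=0$. Consequently $A=q[1+\xi(x)]$, where $\xi$ is odd and $|\xi|<1$. This is the classical condition for closed orbits, and it leaves a whole function free, as for Zoll surfaces \cite{Besse}.

The second action removes this freedom. The integral in Eq.~(\ref{J}) equals
\begin{equation}
\mathcal A\left[\frac{4x^2(1-x^2)}{A}\right]=\frac4q\,\mathcal A\left[\frac{x^2(1-x^2)}{1-\xi^2}\right].
\end{equation}
By Eq.~(\ref{Jconst}) it is a polynomial of degree at most two in $x_0^2$. Injectivity implies that $x^2(1-x^2)/(1-\xi^2)$ is an even polynomial of degree at most four. Since $\xi(0)=0$, this polynomial is $x^2-\sigma x^4$ for some real $\sigma$. Solving for the smooth function $\xi$, we find
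\begin{equation}
\xi=\frac{\gamma x}{\sqrt{1-\sigma x^2}},\qquad \gamma=\xi'(0),\qquad\sigma=1-\gamma^2 .
\end{equation}

With $\tau=(t-t_*)/q$, the coordinate $x$ therefore obeys
\begin{equation}
\frac{dx}{d\tau}=\frac{1-x^2}{1+\xi(x)},\qquad x(0)=0 .\label{ode}
\end{equation}
Its unique solution is
\begin{equation}
x=\frac{y-\gamma}{\dot y},\qquad y=\gamma\cosh\tau+\sinh\tau ,
\end{equation}
where the dot denotes $d/d\tau$. To check this near $\tau=0$, note that $\ddot y=y$ and $\dot y^2=y^2+\sigma$. These give
\begin{equation}
\sqrt{1-\sigma x^2}=\frac{\gamma y+\sigma}{\dot y},\qquad \xi=\frac{\gamma(y-\gamma)}{\gamma y+\sigma},
\end{equation}
and both sides of Eq.~(\ref{ode}) become $(\gamma y+\sigma)/\dot y^2$. We have thus found
\begin{equation}
w=1-x^2=\frac{2\gamma y+\sigma-\gamma^2}{y^2+\sigma}.\label{wg}
\end{equation}
By analyticity, this identity extends beyond the well.

If $\gamma\le-1$, Eq.~(\ref{wg}) tends to $-\infty$ at a finite or infinite positive $\tau$, which is not admissible. If $\gamma>-1$, put $z=(1+\gamma)e^\tau$, so that $y=(z^2-\sigma)/2z$. Then Eq.~(\ref{wg}) is Eq.~(\ref{wy}) with
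\begin{equation}
\alpha=1/q,\qquad\alpha^2D=4\gamma,\qquad\alpha^2C=4(2\gamma^2-1).
\end{equation}
Here $z$ is a constant multiple of $r^\alpha$, and the constant can be absorbed in $C$, $D$ and $\sigma$. The ranges $|\gamma|<1$, $\gamma=1$ and $\gamma>1$ give cases (a), (b) and (c). In the last case, $C>2Dz_c$ follows from $(\gamma-\sqrt{\gamma^2-1})^2>0$. Admissibility puts the inner end $r_c$ at the pole of Eq.~(\ref{wg}) in case (c), and at the origin otherwise. Since $q$ is rational, (A) is proved.

\subsection{Smooth potentials}
Under the assumptions of (B), there is exactly one well for every $0<s<\sqrt{\max w}$. On each compact subinterval, Eq.~(\ref{many}) holds for all waves of an arithmetic progression with step $\Delta=1$ or $2$. Their grid points become dense. Equation (\ref{slope}) then gives $\Delta I'(s)\in\mathbb Z$ for every $s$, and continuity gives Eq.~(\ref{q}). The subtraction argument gives $J(s)=J(s')$ for all $s$ and $s'$.

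The Abel inversion did not use analyticity, so Eq.~(\ref{ode}) holds on the whole region $w>0$. Its right side is analytic, and hence $w$ is analytic in this region and equals Eq.~(\ref{wg}). The values $\gamma\le-1$ are excluded because $w>0$ for all $t>t_*$. This proves (B).

\section{Quantum defect theory for quasi-2D dipolar scattering}
We now set $d=2$. The potential (\ref{family}) decays as $r^{-2-\alpha}$ if $D\ne0$, and as $r^{-2-2\alpha}$ if $D=0$. An inverse-cube tail therefore occurs in just two ways. The first is $\alpha=1$,
\begin{equation}
V=\frac{Cr-D(r^2-\sigma)}{r(r^2+\sigma)^2},\qquad D\ne0.\label{dip}
\end{equation}
At $\nu=N+1/2$, with $N$ a nonnegative integer, the waves $m=0,\dots,N$ are all resonant, and no higher wave binds. The second is $\alpha=1/2$ and $D=0$, which is the potential $V\propto-1/[r(r+\sigma)^2]$ of Ref.~\cite{DO}.

In both cases $1/\alpha$ is an integer. Result (A) thus gives a strict alternative for an admissible analytic potential with a $\pm1/r^3$ tail. \emph{Either all of its resonances are complete, or the fraction of waves that resonate together tends to zero as $\lambda\to\infty$.}

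Result (A) also explains why the effect is special to dipoles. Complete resonances require $\alpha\le1$. The only solution that decays faster than $1/r^3$ is then the Maxwell fish-eye, $\alpha=1$ and $D=0$, which is attractive everywhere. \emph{With a repulsive core, $1/r^3$ is the fastest decay that allows complete resonances at arbitrarily large couplings.} For a van der Waals tail, the members with $\alpha=4$ make Gao's rule \cite{Gao00} exact. Those with $\alpha=2$ and $D=0$ are the only other analytic potentials with this tail that satisfy Eq.~(\ref{hyp}).

\subsection{Interaction with a repulsive $1/r^3$ tail}
In Ref.~\cite{JQ} the simultaneous resonance was found only for attraction. Equation (\ref{dip}) with $\sigma>0$ and $D<0$ shows that it also occurs behind a repulsive barrier. For example, take $C=0$:
\begin{equation}
V=|D|\,\frac{r^2-\sigma}{r(r^2+\sigma)^2}.
\end{equation}
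By Eqs.~(\ref{nu}) and (\ref{cond}), all waves $m\le N$ are resonant exactly at
\begin{equation}
|D|=2(2N+1)\sqrt{N(N+1)\sigma},\qquad N=1,2,\dots
\end{equation}

\subsection{Resonances and bound states for an attractive $1/r^3$ tail}
Consider first the model of Ref.~\cite{JQ}, in which $-D/r^3$ is cut off by a hard wall at $r_0$. The zero-energy solutions are $J_{2m}(\rho)$ and $Y_{2m}(\rho)$ with $\rho=2\sqrt{D/r}$. The wave $m$ is resonant precisely when $J_{2m}(2\sqrt{D/r_0})=0$. By Siegel's theorem, Bessel functions $J$ of different nonnegative integer orders have no common positive zero \cite{Watson}. In this model, therefore, no two waves are ever exactly resonant together.

At fixed $m$, McMahon's expansion \cite{Watson} places the resonances at
\begin{equation}
\frac D{r_0}=\frac{\pi^2}4\left(N-\frac14\right)^2-m^2+\frac1{16}+O(N^{-2}),
\end{equation}
with $N$ a large integer. The splitting $m^2$ is small compared with the spacing $\pi\sqrt{D/r_0}$ for low waves, which accounts for the success of the QDT. However, it does not tend to zero.

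Smoothing the wall into a single well does not restore the coincidence if the tail is kept exactly $-D/r^3$. By (B), $w$ would be analytic throughout the attractive region. It would then equal $De^{-t}$ there and could have no maximum.

The simplest core that does restore it is case (b),
\begin{equation}
V=\frac C{r^4}-\frac D{r^3},\qquad\nu=\frac{D}{2\sqrt C}.\label{LJ}
\end{equation}
The inversion $r\to1/r$ maps its zero-energy equation to the 2D hydrogen atom at energy $-C$. The regular solution is the Whittaker function $u=\sqrt r\,W_{\nu,m}(D/\nu r)$. Let the core shrink, $\nu\to\infty$, with $D$ and $\nu$ modulo $1$ fixed. The large-$\nu$ expansion of $W$ \cite{DLMF} gives, after normalization,
\begin{equation}
u\to\cos(\pi\nu)\,Y_{2m}(\rho)-\sin(\pi\nu)\,J_{2m}(\rho).
\end{equation}
At zero energy the two reference functions of Ref.~\cite{JQ} are $(-1)^m\sqrt r$ times $Y_{2m}(\rho)$ and $J_{2m}(\rho)$. Hence
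\begin{equation}
K^c=\tan\pi\nu\qquad\text{for every }m.\label{Kc}
\end{equation}
The resonance at $K^c=\infty$ is thus the zero-range limit of the exact one at $\nu=N+1/2$.

We next find the binding energies near a resonance of any potential (\ref{dip}). Let $\nu=N+1/2+\delta$ with small $\delta>0$, and let $2\le m\le N$. By Sec.~II, the operator $H=-d^2/dt^2-w$ has an eigenfunction $u_0$ with eigenvalue $-(m+\delta)^2$. Adding $-\varepsilon r^2$ with $\varepsilon<0$ raises this eigenvalue continuously and strictly. It reaches $-m^2$ at an energy $\varepsilon_m$ that tends to zero with $\delta$. The corresponding eigenfunction $u_\varepsilon$ is the physical bound state. Green's identity gives exactly
\begin{equation}
-(2m\delta+\delta^2)\int u_\varepsilon u_0\,dt=\varepsilon_m\int r^2u_\varepsilon u_0\,dt .
\end{equation}
As $\delta\to0$, both normalized functions converge to the resonant solution $u$. Because $-\varepsilon r^2\ge0$, comparison bounds them uniformly by a multiple of $r^{-m+1/4}$ at large $r$. Dominated convergence then gives
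\begin{equation}
\varepsilon_m=-\frac{2m\delta}{\langle r^2\rangle}\,[1+o(1)],\qquad\langle f\rangle=\frac{\int fu^2dt}{\int u^2dt}.\label{Egen}
\end{equation}

For the potential (\ref{LJ}) the average follows from a Kramers relation. Write the zero-energy equation as $u_{tt}=Qu$, with $Q=m^2-D/r+C/r^2$. Then $(u^2)_{ttt}=4Q(u^2)_t+2Q_tu^2$. Multiplying by $r^k$ with $k<2m$ and integrating by parts, we obtain
\begin{multline}
k(k^2-4m^2)\langle r^k\rangle+2D(2k-1)\langle r^{k-1}\rangle\\-4C(k-1)\langle r^{k-2}\rangle=0 .
\end{multline}
The cases $k=1$ and $k=2$ give $\langle r\rangle=2D/(4m^2-1)$ and
\begin{equation}
\langle r^2\rangle=\frac{3D^2-C(4m^2-1)}{2(m^2-1)(4m^2-1)} .
\end{equation}
Use Eq.~(\ref{Kc}) to define $K^c$ at finite $\nu$, so that $\delta\simeq-1/\pi K^c$. Equation (\ref{Egen}) then becomes, for $K^c\to-\infty$,
\begin{equation}
\varepsilon_mD^2\simeq\frac{4m(m^2-1)(4m^2-1)}{3\pi K^c}\left[1-\frac{4m^2-1}{3(2N+1)^2}\right]^{-1}.\label{Eb}
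\end{equation}
This holds for all $2\le m\le N$, and the bracket contains the whole effect of the core at this order. As $N\to\infty$, the cases $m=2$ and $m=3$ reduce to $120/\pi K^c$ and $1120/\pi K^c$. These are the values obtained in Ref.~\cite{JQ} from the Neumann series, which is an independent check of Eqs.~(\ref{Kc}) and (\ref{Eb}).

\section{Conclusion}
We have turned the simultaneous resonance of 2D dipoles from a zero-range statement into an exact one and proved its converse. Among admissible analytic central potentials in any dimension $d\ge2$, a fixed fraction of the waves resonate together at arbitrarily large couplings only for the family (\ref{family}) with rational $\alpha$. For dipolar tails of either sign, this fraction is then the whole set of waves that bind. We also obtained the quantum defect, and the near-threshold binding energies of all waves $m\ge2$, in closed form for a finite core. The classification concerns central potentials and unbounded sequences of couplings. It does not exclude coincidences at isolated couplings, and the anisotropic case of tilted dipoles is not treated here.

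\end{document}
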